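\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tPi}{\tilde\Pi}
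\newcommand{\oPi}{\mathring\Pi}
\newcommand{\dbl}[1]{\llbracket #1\rrbracket}
\newcommand{\tri}[1]{|\!|\!| #1|\!|\!|}

\begin{document}
\title[Singular SPDEs on Manifolds and Vector Bundles]{A Short Solution Theory for Singular SPDEs on Manifolds and Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the local solution theory of Hairer and Singh for subcritical equations
\[
\partial_t u+\mathcal{L}u=F(u,\nabla u,\ldots,\nabla^n u,\xi)
\]
on vector bundles over compact manifolds: the fixed point theorem, the construction of renormalised models and the renormalised equation. The Schauder estimate is reduced to a bound at a single point. Models are built from the polynomials of an ambient Euclidean space, which re-expand exactly. The renormalised equation then follows from the chain rule.
\end{abstract}

\maketitle
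\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article gives a short proof of the solution theory for singular equations on vector bundles due to Hairer and Singh \cite{HS23}. Let $E$ be a vector bundle over a compact Riemannian manifold and let $\mathcal{L}$ be a uniformly elliptic operator on $E$ of order larger than $n$. We consider subcritical equations
\begin{equation}\label{e:spde}
\partial_t u+\mathcal{L}u=F(u,\nabla u,\ldots,\nabla^n u,\xi)\ ,
\end{equation}
and systems of them, where $\xi$ is a bundle valued distribution and $F$ is smooth and fibre preserving. The general result of \cite{HS23} has two parts.
\begin{enumerate}
\item Once lifted to a space of modelled distributions, the equation has a unique local solution, which is locally Lipschitz in the model and the data \cite[Theorem~9.7]{HS23}.
\item A smooth noise and a family of counterterms determine a model, and the solution driven by this model satisfies an explicit renormalised equation \cite[Section~13 and Proposition~14.9]{HS23}.
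\end{enumerate}
We prove the first part as Theorem~\ref{thm:fixed}, for a class of models containing that of \cite{HS23}. We prove the second as Theorem~\ref{thm:main}, for the same equations and counterterms but with a simpler construction of the models. No result from the theory of regularity structures is quoted in the proofs. Three observations account for their brevity.
\begin{itemize}
\item The size of a jet can be read off from the section which realises it. Hence one estimate at one point yields the multilevel Schauder estimate, its version with a singularity at $t=0$, and the gain for short times. It makes no difference whether $\Pi_z\Gamma_{zz'}=\Pi_{z'}$ holds exactly or whether $\Gamma$ is triangular, and the correction operator of \cite[Section~7]{HS23} is not needed.
\item After embedding the manifold in a Euclidean space, one can use the polynomials of that space instead of jets. They are redundant on the manifold, but they re-expand exactly. The structure attached to an equation is then one fixed algebra of trees, with no second grading and no symmetric sets, and a model is controlled by the bounds on $\Pi$ alone.
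\item Removing a branch from the root of a tree is a derivation. The counterterms in the equation are therefore given by the chain rule, and no trees have to be counted.
\end{itemize}

The overall scheme is that of \cite{Hai14,BHZ19,BCCH21}, and approximate re-expansion on a manifold first appeared in \cite{DDD19}. Other proofs of the analytic estimates are given in \cite{CZ20,BCZ23} for germs, in \cite{CDRS26} for germs on manifolds, and in \cite{HT24} for singular modelled distributions in flat space. The closest treatment of the renormalised equation is that of Bailleul and Bruned \cite{BB26}, also in flat space. For rough paths, an extrinsic approach to manifolds was taken in \cite{CDL15}.

Several ingredients are borrowed. Lemma~\ref{lem:point} is in substance \cite[Lemma~5.19]{Hai14}. Recovering coefficients from local bounds is the idea of the three-point argument in \cite{LOTT24}, and \cite{HS23} uses it for an auxiliary error term. Our proof of reconstruction combines the partitions of unity of \cite{Whi34} with the telescoping sum of the sewing lemma \cite{Gub04}, and we claim no novelty for this idea. The bounds \eqref{e:f} are those of \cite[Appendix~A]{CCHS22}, and Remark~\ref{rem:pairs} is a variant of a device in \cite{HP15}. The recursion \eqref{e:rec} goes back to \cite{Bru18}; it is a lemma in \cite{HS23} and a definition here. The identity \eqref{e:chain} is dual to the grafting identities of \cite{BCCH21,BB26}.

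\subsection*{Outline of the analytic part}
Section~\ref{sec:setting} fixes notation and proves the one fact about jets that we need. Section~\ref{sec:rec} contains the reconstruction theorem and Section~\ref{sec:int} the Schauder estimate, both with the initial singularity built in. The fixed point theorem follows in Section~\ref{sec:fixed}.

\subsection*{Outline of the algebraic part}
Section~\ref{sec:trees} attaches trees and a space of models to a subcritical equation and lifts its nonlinearity. Section~\ref{sec:ren} constructs the renormalised models and identifies the equation that they solve.

\begin{remark}
Hairer and Singh also apply their theory to three examples, for which they show that the renormalised models converge. These stochastic estimates are separate from the general result and are not reproved here; see \cite{BSS25} for such estimates for variable coefficient equations in flat space. We index renormalised models directly by their counterterms, so the group law on counterterms plays no role.
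\end{remark}

\section{Geometric Setting}\label{sec:setting}

\subsection{Scaling and test functions}
Space-time is $M=\RR\times M^1\times\dots\times M^l$, where the $M^i$ are compact Riemannian manifolds. It carries a scaling $\s=(\s_0,\ldots,\s_l)$ by positive integers. For $z=(t,p_1,\ldots,p_l)$ we set
\[
d(z,z')=|t-t'|^{1/\s_0}\vee\max_i d_i(p_i,p_i')^{1/\s_i},\qquad r(z)=|t|^{1/\s_0}\ ,
\]
and $|\s|=\s_0+\sum_i\s_i\dim M^i$. Derivatives $\partial^k$ are taken in a fixed finite family of product charts and frames, and $|k|$ is the scaled degree. A section $s$ \emph{vanishes to order $\gamma$} at $z$ if $\partial^ks(z)=0$ for $|k|<\gamma$. Until the end of Section~\ref{sec:fixed}, functions and distributions take values in vector bundles, which we omit from the notation.

Times and scales range over bounded sets, which we are free to enlarge finitely often. We write $M_T=\{t<T\}$ for $T\in(0,1]$, and implicit constants never depend on $T$. The set $\NN$ contains $0$.

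Let $\cB_z^\lambda$ be the set of smooth $\phi$ with compact support in $B(z,\lambda)$ such that $|\partial^k\phi|\le\lambda^{-|\s|-|k|}$ for $|k|\le\ell$, where $\ell$ is a large integer. For a distribution $a$ put
\[
[a]_{z,\lambda}=\sup\{|a(\phi)|:\phi\in\cB_z^\lambda\}\ .
\]
When working on $M_T$ we take $z\in M_T$ and only use those $\phi$ which are supported in $M_T$. We move the centre $z$ by $O(\lambda)$ without comment, at the cost of replacing $\lambda$ by $C\lambda$.

\subsection{Thickenings}
We use a map $\pi:N\to M$ of one of two kinds. Either $N=M$ and $\pi$ is the identity, which is the setting of \cite{HS23}. Or each $M^i$ is embedded in a Euclidean space by a map which does not increase distances, $N$ is the product of $\RR$ with thin tubular neighbourhoods of the $M^i$, and $\pi$ is the product of the nearest point projections. We then give $N$ the Euclidean metrics and the scaling $\s$, and pull bundles back by $\pi$.

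An \emph{extended distribution} is a distribution on $N$ of the form $e=\pi^*a+s$ with $s$ smooth. Its restriction $e|_M=a+s|_M$ does not depend on the decomposition. For $z\in M$ let $\dbl{e}_{z,\lambda}$ be the sum of $[e]_{z,\lambda}$, formed on $N$, and $[e|_M]_{z,\lambda}$. For every $\ell$,
\begin{equation}\label{e:ext}
\dbl{\pi^*a}_{z,\lambda}\lesssim[a]_{z,C\lambda}\ ,\qquad \dbl{s}_{z,\lambda}\lesssim\sup_{B(z,\lambda)}|s|\ .
\end{equation}
The first bound holds because $\pi$ is a coordinate projection in suitable product charts, so that integration along its fibres maps test functions to test functions. From now on the value of $\ell$ in $\dbl{\cdot}$ is taken sufficiently large compared with the one in $[\cdot]$. This absorbs a loss of derivatives in Lemma~\ref{lem:point}.

\subsection{Jets}
A \emph{graded bundle} is a normed vector bundle $V=\bigoplus_\alpha V_\alpha$ of finite rank over $M$, with real degrees $\alpha$. We write $|\tau|_\alpha$ for the norm of the component of degree $\alpha$, $Q_{<\gamma}$ for the projection onto $V_{<\gamma}$, and
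\[
\|\tau\|_\lambda=\sum_\alpha\lambda^\alpha|\tau|_\alpha\ ,\qquad |\tau|=\|\tau\|_1\ .
\]

\begin{definition}
A jet sector of order $\delta>0$ is a graded bundle $\cP$ with degrees in $\NN\cap[0,\delta)$, together with linear maps $R_z:\cP_z\to\cC^\infty(N)$ depending smoothly on $z\in M$. We require that $R_zP$ vanishes to order $m$ at $z$ if $P$ has degree $m$. We also require that for $\gamma\le\delta$ and smooth $s$ there is exactly one $P=j_z^\gamma s\in(\cP_z)_{<\gamma}$ such that $s-R_zP$ vanishes to order $\gamma$ at $z$.
\end{definition}

The jets of \cite{HS23} with an admissible realisation are an example with $N=M$. Polynomials in the ambient coordinates, with $R_zX^k=(\cdot-z)^k$, are an example when $N$ is a tube.

\begin{lemma}\label{lem:jet}
The following hold on $N$, and also on $N\cap\{t<T\}$.
\begin{enumerate}
\item[(a)] For $P\in\cP_z$ one has $\dbl{R_zP}_{z,\lambda}\asymp\|P\|_\lambda$.
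\item[(b)] Suppose that $|\partial^ks|\le\mu^{-|k|}$ on $B(z,\mu)$ for sufficiently many $k$, and let $P=j_z^\gamma s$. Then $\|P\|_\mu\lesssim1$ and $\dbl{s-R_zP}_{z,\lambda}\lesssim(\lambda/\mu)^{\lceil\gamma\rceil\vee0}$ for $\lambda\le\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taylor's formula gives $|\partial^kR_zP|\lesssim\lambda^{-|k|}\|P\|_\lambda$ on $B(z,\lambda)$, hence the upper bound in (a). The component of degree $m$ of $P$ is determined by the derivatives of $R_zP$ at $z$ of order at most $m$. Therefore
\begin{equation}\label{e:triang}
\|P\|_\lambda\lesssim\sum_{|k|<\gamma}\lambda^{|k|}|\partial^kR_zP(z)|\qquad\text{for }P\in\cP_{<\gamma}\ .
\end{equation}
In (b) this yields $\|P\|_\mu\lesssim1$, so $s-R_zP$ obeys the same bounds as $s$ up to a constant. Rescale $B(z,\mu)$ to unit size and apply Taylor's formula.

For the lower bound in (a), let $p$ be the Taylor polynomial of $R_zP$ of degree less than $\delta$ in a chart. Testing against smooth functions supported in the past half of a fixed ball defines a norm on the finite dimensional space of such polynomials. By scaling and \eqref{e:triang}, $\|P\|_\lambda\lesssim\dbl{p}_{z,\lambda}$. On $B(z,\lambda)$ we have $|R_zP-p|\lesssim\lambda^{\lceil\delta\rceil}|P|\lesssim\lambda\|P\|_\lambda$, and this error is absorbed for $\lambda$ below some $\lambda_0$. Larger scales follow from the scale $\lambda_0$.
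\end{proof}

\section{Modelled Distributions and Reconstruction}\label{sec:rec}

\begin{definition}
A model $Z$ of precision $\delta$ on a graded bundle $V$ consists of linear maps $\Pi_z:V_z\to\cD'(M)$ and $\Gamma_{zz'}:V_{z'}\to V_z$ such that, for $d(z,z')\le\lambda$,
\begin{equation}\label{e:model}
\begin{gathered}
{}[\Pi_z\tau]_{z,\lambda}\lesssim\|\tau\|_\lambda\ ,\qquad
\|\Gamma_{zz'}\tau\|_\lambda\lesssim\|\tau\|_\lambda\ ,\\
{}[(\Pi_z\Gamma_{zz'}-\Pi_{z'})\tau]_{z,\lambda}\lesssim\lambda^\delta|\tau|\ .
\end{gathered}
\end{equation}
An extended model $(\tPi,\Gamma)$ is defined likewise, with extended distributions and $\dbl{\cdot}$.
\end{definition}

Below, $r$ stands for $r(z)$, and $f(z)$ is compared with $\Gamma_{zz'}f(z')$ only when $d(z,z')\le\lambda\le r(z)\wedge r(z')$. In this range $r(z')\asymp r$.

\begin{definition}
For $\eta<\gamma$, the Banach space $\cD^{\gamma,\eta}(V)$ consists of the sections $f$ of $V_{<\gamma}$ over $\{0<t<T\}$ such that
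\[
|f(z)|_\alpha\lesssim r^{(\eta-\alpha)\wedge0}\ ,\qquad\|f(z)-\Gamma_{zz'}f(z')\|_\lambda\lesssim(\lambda/r)^\gamma r^\eta\ .
\]
\end{definition}

The best constants in these two definitions are denoted by $\|Z\|$ and $\tri{f}$. The distances $\|Z;\bar Z\|$ and $\tri{f;\bar f}$ are the best constants for the differences of the expressions on the left.

It is convenient to carry a modelled distribution together with the distribution it describes.

\begin{definition}
Let $f$ be a section of $V_{<\gamma}$ over $\{0<t<T\}$, and let $w$ be a distribution on $M_T$ which vanishes for $t<0$. The pair $(f,w)$ is of class $(\gamma,\nu)$ if
\begin{align}
\|f(z)\|_r&\lesssim r^\nu\ ,&\|f(z)-\Gamma_{zz'}f(z')\|_\lambda&\lesssim(\lambda/r)^\gamma r^\nu\ ,\label{e:f}\\
[w]_{z_0,\lambda}&\lesssim\lambda^\nu\ ,&[w-\Pi_zf(z)]_{z,\lambda}&\lesssim(\lambda/r)^\gamma r^\nu\ ,\label{e:w}
\end{align}
where $z_0\in\{t=0\}$ and the last bound is required for $\lambda\le r$. For an extended model, $w$ is an extended distribution and $[\cdot]$ is replaced by $\dbl{\cdot}$.
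\end{definition}

We record three elementary facts.
\begin{enumerate}
\item[(i)] If $V$ has no degree below $\zeta$, every $f\in\cD^{\gamma,\eta}$ satisfies \eqref{e:f} with $\nu=\eta\wedge\zeta$. Conversely, \eqref{e:f} with $\nu\ge\eta$ gives $\tri{f}\lesssim T^{(\nu-\eta)/\s_0}$ in $\cD^{\gamma,\eta}$.
\item[(ii)] If $(f,w)$ is of class $(\gamma,\nu)$, then $(Q_{<\gamma'}f,w)$ is of class $(\gamma',\nu')$ for $\gamma'\le\gamma$ and $\nu'\le\nu$. Indeed $\|Q_{\ge\gamma'}f(z)\|_\lambda\le(\lambda/r)^{\gamma'}\|f(z)\|_r$ for $\lambda\le r$.
\item[(iii)] If $\nu\le\gamma$ and $c>0$, the last bound in \eqref{e:w} follows from the other bounds for all $\lambda\ge cr$. Indeed, in that range $[w]_{z,\lambda}\lesssim\lambda^\nu$ and $\|f(z)\|_\lambda\lesssim(\lambda/r)^\gamma\|f(z)\|_r$.
\end{enumerate}

\begin{remark}\label{rem:pairs}
Lipschitz estimates need no separate proofs. Given two sets of data and $\epsilon>0$, measure a pair of corresponding objects in any of our seminorms by
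\[
|(x,\bar x)|=|x|\vee|\bar x|\vee\epsilon^{-1}|x-\bar x|\ .
\]
This is again a seminorm, and a bound for a fixed linear map passes to pairs. The identity $Ax-\bar A\bar x=(A-\bar A)x+\bar A(x-\bar x)$ shows that bilinear bounds pass to pairs with a factor $2$. A fixed smooth function maps bounded pairs to bounded pairs. All of this is uniform in $\epsilon$, and the estimates in Sections~\ref{sec:rec}, \ref{sec:int} and~\ref{sec:trees} use no other operations. If $\epsilon$ is the distance between two bounded sets of data, then their pair is bounded. So is the pair of outputs, which means that the outputs are at distance $O(\epsilon)$.
\end{remark}

\begin{theorem}\label{thm:rec}
Let $\gamma>0$ and $-\s_0<\nu<\gamma$, and let the model have precision $\gamma$. If a section $f$ of $V_{<\gamma}$ satisfies \eqref{e:f}, there is a unique $w=\cR f$ such that $(f,w)$ is of class $(\gamma,\nu)$.
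\end{theorem}

\begin{proof}
For $x\in M_T$ put $A_x^\mu=\Pi_xf(x)$ if $t(x)\ge\mu^{\s_0}$, and $A_x^\mu=0$ otherwise. If $d(x,y)\lesssim\mu\asymp\mu'$, then
\begin{equation}\label{e:coh}
[A_x^\mu-A_y^{\mu'}]_{x,C\mu}\lesssim\omega_\mu(x):=\mu^\gamma(r(x)\vee\mu)^{\nu-\gamma}\ .
\end{equation}
Indeed, if $r(x)\lesssim\mu$ then each term is $O(\mu^\nu)$. If $r(x)/\mu$ is large, then either both terms vanish or their difference is
\[
\Pi_x\big(f(x)-\Gamma_{xy}f(y)\big)+(\Pi_x\Gamma_{xy}-\Pi_y)f(y)\ ,
\]
and we use \eqref{e:model}, \eqref{e:f} and $|f(y)|\lesssim r(y)^{\nu-\gamma}$.

For $\mu=2^{-n}$, $n\ge0$, choose a partition of unity $(\chi_{n,i})_i$ with $|\partial^k\chi_{n,i}|\lesssim\mu^{-|k|}$ and supports of diameter $O(\mu)$, such that each ball of radius $\mu$ meets $O(1)$ of the supports. To obtain one, multiply a fixed partition subordinate to the charts by a rescaled lattice partition in each chart. Keep the indices whose support meets $M_T$, pick $x_{n,i}$ in this intersection, and set
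\[
A_{n,i}=A^\mu_{x_{n,i}}\ ,\qquad w_n=\sum_i\chi_{n,i}A_{n,i}\ .
\]
Then $w_{n+1}-w_n=\sum_{i,j}\chi_{n,i}\chi_{n+1,j}(A_{n+1,j}-A_{n,i})$ on $M_T$. If $\phi\in\cB_z^\lambda$ and $\mu\le\lambda$, the function $\chi_{n,i}\chi_{n+1,j}\phi$ is $O((\mu/\lambda)^{|\s|})$ times an element of $\cB^{C\mu}_{x_{n,i}}$. Fix $\kappa$ with $0\vee\nu<\kappa<\gamma\wedge(\nu+\s_0)$. By \eqref{e:coh}, for a small $c>0$,
\begin{equation}\label{e:tele}
[w_{n+1}-w_n]_{z,\lambda}\lesssim\lambda^{-|\s|}\int_{B(z,C\lambda)}\omega_\mu\lesssim
\begin{cases}
\mu^\gamma r^{\nu-\gamma}&\text{if }\lambda\le cr\ ,\\
\mu^\kappa\lambda^{\nu-\kappa}&\text{always.}
\end{cases}
\end{equation}
The second case uses $\omega_\mu(x)\le\mu^\kappa r(x)^{\nu-\kappa}$ and $-\s_0<\nu-\kappa<0$.

Hence $w_n$ converges to a distribution $w$, which vanishes for $t<0$. Let $n\ge0$ be minimal with $2^{-n}\le\lambda$. Then $[w_n-A_z^\lambda]_{z,\lambda}\lesssim\omega_\lambda(z)$ by \eqref{e:coh}. Adding the geometric tail of \eqref{e:tele} gives the first bound in \eqref{e:w} when $t=0$, and the second when $t>0$ and $\lambda\le cr$. Fact (iii) covers the remaining scales.

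The difference $a$ of two candidates satisfies $[a]_{x,C\mu}\lesssim\omega_\mu(x)$ for all $x\in M_T$. Estimating $a=\sum_i\chi_{n,i}a$ as in \eqref{e:tele} and letting $n\to\infty$ gives $a=0$.
\end{proof}

\section{Integration Against Singular Kernels}\label{sec:int}

We use the kernels of \cite[Assumptions~7.1 and~9.2]{HS23}. The standard example is the fundamental solution of $\partial_t+\mathcal{L}$, with $\beta=\s_0$ the order of $\mathcal{L}$.

\begin{assumption}\label{ass:kernel}
One has $G=K_{-1}+K$ and $K=\sum_{n\ge0}K_n$, where each $K_n(x,y)$, $n\ge-1$, is smooth and vanishes for $t(y)>t(x)$. There is $\beta>0$ such that, for $n\ge0$ and $\mu=2^{-n}$, the kernel $K_n$ is supported in $\{d(x,y)<\mu\}$ and
\[
|\partial_x^k\partial_y^mK_n(x,y)|\lesssim\mu^{\beta-|\s|-|k|-|m|}\ ,\qquad
\Big|\int\partial_y^mK_n(x,y)^*s(x)\,dx\Big|\lesssim\mu^\beta\ ,
\]
for all $k,m$, uniformly over $s$ in bounded subsets of $\cC^\infty$.
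\end{assumption}

In \cite{HS23} the last bound is stated when $s$ realises a jet at $y$. The two versions are equivalent by Taylor's formula and the first bound.

Fix a jet sector $\cP$ of order $\delta$ for the target bundle of $G$. The next lemma is the only place where we estimate the kernel $K$.

\begin{lemma}\label{lem:point}
Let $\gamma+\beta\le\delta$, and suppose that $[h]_{z,\lambda}\le\lambda^\gamma$ for one point $z$ and all $\lambda$. Then
\[
\cN_z^\gamma h:=\sum_{n\ge0}j_z^{\gamma+\beta}\pi^*K_nh
\]
converges and is $O(1)$. If $\gamma+\beta\notin\NN$, then $\dbl{\pi^*Kh-R_z\cN_z^\gamma h}_{z,\lambda}\lesssim\lambda^{\gamma+\beta}$.
\end{lemma}

\begin{proof}
Since the kernels are non-anticipative, the argument is the same on $M$ and on $M_T$. Put $\mu=2^{-n}$, $s_n=\pi^*K_nh$ and $P_n=j_z^{\gamma+\beta}s_n$. For $x\in B(z,\mu)$, the function $\partial_x^kK_n(\pi x,\cdot)$ is $O(\mu^{\beta-|k|})$ times an element of $\cB_z^{C\mu}$. Hence $|\partial^ks_n|\lesssim\mu^{\gamma+\beta-|k|}$ on $B(z,\mu)$. Lemma~\ref{lem:jet}(b) gives $|P_n|_m\lesssim\mu^{\gamma+\beta-m}$ for $m<\gamma+\beta$, so the series converges.

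For $\mu\ge\lambda$, the same lemma gives $\dbl{s_n-R_zP_n}_{z,\lambda}\lesssim\mu^{\gamma+\beta}(\lambda/\mu)^q$ with $q=\lceil\gamma+\beta\rceil\vee0>\gamma+\beta$. These terms sum to $O(\lambda^{\gamma+\beta})$.

For $\mu<\lambda$ we treat $P_n$ and $s_n$ separately. The bound on $P_n$ gives $\sum_{\mu<\lambda}\|P_n\|_\lambda\lesssim\lambda^{\gamma+\beta}$. Now let $\phi\in\cB_z^\lambda$ be a test function on $M$ with the larger value of $\ell$. To estimate $\partial^mK_n^*\phi(y)$, split $\phi$ into its Taylor polynomial of degree less than $|m|$ at $y$, cut off in a chart, and a remainder. The former is $O(\lambda^{-|\s|-|m|})$ in $\cC^\infty$. The latter is $O(\lambda^{-|\s|}(\mu/\lambda)^{|m|})$ on $B(y,\mu)$. By Assumption~\ref{ass:kernel}, both contribute $O(\mu^\beta\lambda^{-|\s|-|m|})$. Thus $K_n^*\phi$ is $O(\mu^\beta)$ times an element of $\cB_z^{2\lambda}$. By \eqref{e:ext}, $\dbl{s_n}_{z,\lambda}\lesssim\mu^\beta\lambda^\gamma$, which also sums to $O(\lambda^{\gamma+\beta})$.
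\end{proof}

\begin{definition}\label{def:realise}
Let $V$ and $W\supset\cP$ be graded bundles, and let $I:V\to W$ be a bundle map which raises degrees by $\beta$. A model $(\Pi,\Gamma)$ on $V$ and an extended model $(\tPi,\Gamma)$ of precision $\delta$ on $W$ realise $K$ if $\tPi_z=R_z$ on $\cP$, if $\Gamma\cP\subset\cP$, and if for $\tau$ of degree $\alpha<\delta-\beta$
\begin{equation}\label{e:realise}
\Gamma_{zz'}I\tau-I\Gamma_{zz'}\tau\in\cP\ ,\qquad\tPi_z(I\tau+J_z\tau)=\pi^*K\Pi_z\tau\ ,
\end{equation}
where $J_z\tau:=\cN_z^\alpha\Pi_z\tau$. We write $Z$ for the two models together.
\end{definition}

\begin{theorem}\label{thm:schauder}
Let $Z$ realise $K$, let $\nu\le\gamma<\delta-\beta$, and suppose that $\gamma+\beta,\nu+\beta\notin\NN$. Let $(f,w)$ be of class $(\gamma,\nu)$ and set
\begin{equation}\label{e:fplus}
f_+(z)=If(z)+J_zf(z)+\cN_z^\gamma\big(w-\Pi_zf(z)\big)+j_z^{\gamma+\beta}\pi^*K_{-1}w\ .
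\end{equation}
Then $(f_+,\pi^*Gw)$ is of class $(\gamma+\beta,\nu+\beta)$.
\end{theorem}

\begin{proof}
Write $e=\pi^*Gw$, $s=\pi^*K_{-1}w$ and $h_z=w-\Pi_zf(z)$. By the first bound in \eqref{e:w} at a scale of order one, every derivative of $s$ is bounded. By \eqref{e:realise},
\[
e-\tPi_zf_+(z)=\big(\pi^*Kh_z-R_z\cN_z^\gamma h_z\big)+\big(s-R_zj_z^{\gamma+\beta}s\big)\ .
\]
Fact (iii) gives $[h_z]_{z,\lambda}\lesssim\lambda^\gamma r^{\nu-\gamma}$ at all scales. Since $r^{\nu-\gamma}\ge1$, Lemmas~\ref{lem:point} and~\ref{lem:jet}(b) yield
\begin{equation}\label{e:one}
\dbl{e-\tPi_zf_+(z)}_{z,\lambda}\lesssim\lambda^{\gamma+\beta}r^{\nu-\gamma}\qquad\text{for all }\lambda\ .
\end{equation}
Next apply the same two lemmas to $w$ at a point $z_0\in\{t=0\}$, with exponent $\nu$. Each $K_nw$ is smooth and vanishes for $t<0$, so all its jets at $z_0$ vanish. Hence
\begin{equation}\label{e:bdry}
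\dbl{e}_{z_0,\lambda}\lesssim\lambda^{\nu+\beta}\ .
\end{equation}
This proves \eqref{e:w} for the new pair.

To obtain \eqref{e:f}, note that Lemma~\ref{lem:jet}(a) and $\dbl{\tPi_zI\tau}_{z,\lambda}\lesssim\|I\tau\|_\lambda\lesssim\lambda^\beta\|\tau\|_\lambda$ imply
\begin{equation}\label{e:detect}
\|D\|_\lambda\lesssim\lambda^\beta\|\tau\|_\lambda+\dbl{\tPi_zD}_{z,\lambda}\qquad\text{whenever }D-I\tau\in\cP_z\ .
\end{equation}
Take $D=f_+(z)$, $\tau=f(z)$ and $\lambda=r$. Then \eqref{e:one} and \eqref{e:bdry} give $\|f_+(z)\|_r\lesssim r^{\nu+\beta}$, and in particular $|f_+(z)|\lesssim r^{\nu-\gamma}$. Now take $D=f_+(z)-\Gamma_{zz'}f_+(z')$ and $\tau=f(z)-\Gamma_{zz'}f(z')$. We have
\[
\tPi_zD=\big(\tPi_zf_+(z)-e\big)-\big(\tPi_{z'}f_+(z')-e\big)-(\tPi_z\Gamma_{zz'}-\tPi_{z'})f_+(z')\ .
\]
Each term is $O(\lambda^{\gamma+\beta}r^{\nu-\gamma})$: the first two by \eqref{e:one}, the third because the precision exceeds $\gamma+\beta$. So \eqref{e:detect} gives $\|D\|_\lambda\lesssim\lambda^{\gamma+\beta}r^{\nu-\gamma}$, as required.
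\end{proof}

\section{Solutions to Semi-linear Equations}\label{sec:fixed}

We remain in the setting of Definition~\ref{def:realise}. Suppose that $V$ has no degree below $\bar\zeta$. Fix exponents $\eta<\gamma<\delta$ and $\bar\eta<\bar\gamma$ with $\bar\gamma>0$, such that
\begin{equation}\label{e:exponents}
\gamma<\bar\gamma+\beta\ ,\qquad\eta<(\bar\eta\wedge\bar\zeta)+\beta\ ,\qquad\bar\eta\wedge\bar\zeta>-\s_0\ .
\end{equation}
We consider models $Z$ which realise $K$ and have precision $\bar\gamma$ on $V$. Choose $\gamma_1,\eta_1\notin\NN$ with
\[
\gamma<\gamma_1<(\bar\gamma+\beta)\wedge\delta\ ,\qquad\eta<\eta_1<\big((\bar\eta\wedge\bar\zeta)+\beta\big)\wedge\gamma_1\ .
\]
Let $f\in\cD^{\bar\gamma,\bar\eta}(V)$. By (i), Theorem~\ref{thm:rec} and (ii), the pair $(Q_{<\gamma_1-\beta}f,\cR f)$ is of class $(\gamma_1-\beta,\eta_1-\beta)$. Form $f_+$ from this pair and set
\[
\cG f=Q_{<\gamma}f_+\ .
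\]
This does not depend on $\gamma_1$: below degree $\gamma$, a component of $f$ of degree at least $\gamma-\beta$ contributes opposite amounts to the second and third terms of \eqref{e:fplus}.

A fibre preserving map $F:W_{<\gamma}\to V_{<\bar\gamma}$ is \emph{strongly locally Lipschitz} if it maps $\cD^{\gamma,\eta}(W)$ to $\cD^{\bar\gamma,\bar\eta}(V)$ and, on bounded sets of models and modelled distributions,
\[
\tri{F(U)}\lesssim1\ ,\qquad\tri{F(U);F(\bar U)}\lesssim\tri{U;\bar U}+\|Z;\bar Z\|\ .
\]

\begin{theorem}\label{thm:fixed}
Assume \eqref{e:exponents} and let $F$ be strongly locally Lipschitz. For every $Z$ as above and every $v\in\cD^{\gamma,\eta}(W)$ there is $T>0$ such that
\begin{equation}\label{e:fixed}
U=\cG F(U)+v
\end{equation}
has exactly one solution in $\cD^{\gamma,\eta}(W)$ on $\{0<t<T\}$. On bounded sets of data $(v,Z)$, the time $T$ can be chosen uniformly and $(v,Z)\mapsto U$ is Lipschitz. The same holds for finite systems, with one kernel and one set of exponents per component.
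\end{theorem}

\begin{proof}
By Theorem~\ref{thm:schauder} and (ii), the pair $(\cG f,\pi^*G\cR f)$ is of class $(\gamma,\eta_1)$. Put $\kappa=(\eta_1-\eta)/\s_0$. By (i) and Remark~\ref{rem:pairs}, on bounded sets,
\[
\tri{\cG f}\lesssim T^\kappa\tri{f}\ ,\qquad\tri{\cG f;\bar\cG\bar f}\lesssim T^\kappa\big(\tri{f;\bar f}+\|Z;\bar Z\|\big)\ .
\]
Hence the right-hand side of \eqref{e:fixed} is a contraction of any given ball around $v$ once $T$ is small. Two solutions obtained in this way satisfy
\[
\tri{U;\bar U}\le\tri{v;\bar v}+CT^\kappa\big(\tri{U;\bar U}+\|Z;\bar Z\|\big)\ ,
\]
which gives the Lipschitz bound.

For uniqueness outside the ball, let $U,U'$ be any two solutions with the same data. By the above they agree on a maximal interval $(0,T_*)$ with $T_*>0$. Suppose $T_*<T$. We work up to time $T_*+\mu^{\s_0}$ with $\mu$ small, write $a=\tri{U-U'}$, and allow constants to depend on $T_*$. The section $f_+$ formed from $F(U)-F(U')$ vanishes before $T_*$, since all our constructions commute with decreasing $T$. It satisfies \eqref{e:f} at order $\gamma_1$ with constant $O(a)$. Comparing $z$ with the point lying $\mu^{\s_0}$ earlier in time gives $\|f_+(z)\|_\mu\lesssim a\mu^{\gamma_1}$. It follows that
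\[
a=\tri{Q_{<\gamma}f_+}\lesssim a\mu^{\gamma_1-\gamma}\ .
\]
Indeed, for $\lambda\le\mu$ we argue as in (ii) with $\mu$ in place of $r$, and for $\lambda\ge\mu$ we use $\|Q_{<\gamma}f_+(z)\|_\lambda\le(\lambda/\mu)^\gamma\|f_+(z)\|_\mu$. Thus $a=0$ for small $\mu$, contradicting the maximality of $T_*$.

For systems, the same proof applies in the product of the spaces.
\end{proof}

\begin{remark}
With $N=M$ and $\delta=\delta_0$ this is \cite[Theorem~9.7]{HS23}. There $W$ and $V$ are the two sectors, and \eqref{e:fplus} is the formula defining $(\mathcal{K}+\mathcal{K}_{-1})\mathbf{R}^+$. The conventions differ in three harmless ways.

First, the model bounds are imposed there for $\lambda\le1$. Larger bounded scales follow by cutting a test function into finitely many pieces and re-expanding. Second, modelled distributions are required there to be continuous, and only degrees below $\gamma$ enter their two-point bound. Continuity follows from that bound when $\Gamma$ is continuous, and the higher degrees are controlled by $|f(z')|\lesssim r^{\eta-\gamma}$. Third, the last condition in \eqref{e:exponents} is printed there with $-\beta$. The reconstruction theorem which defines their equation requires $-\s_0$, and the two agree for heat kernels.
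\end{remark}

\section{Trees and Ambient Models}\label{sec:trees}

\subsection{Equations and counterterms}
Let $\cE=\cE_+\sqcup\cE_-$ be a finite set of labels. We consider systems
\begin{equation}\label{e:system}
u_o=G_o\big(\one_{t>0}F_o(\cdot,u)\big)+v_o\quad(o\in\cE_+)\ ,\qquad u_o=\xi_o\quad(o\in\cE_-)\ ,
\end{equation}
with smooth $F_o$. Equation~\eqref{e:spde} has this form with $u_j=\nabla^ju$, $G_j=\nabla^jG$ and $F_j=F$, while $v_j$ is $\nabla^j$ applied to the linear evolution of the initial condition. Call $m\in\NN^\cE$ \emph{allowed for $o$} if $m=0$ or $D^mF_o\not\equiv0$, where $D$ differentiates in $u$. Decreasing an allowed $m$ leaves it allowed.

\begin{assumption}\label{ass:sub}
For $o\in\cE_+$, the kernel $G_o$ satisfies Assumption~\ref{ass:kernel} with exponent $\beta_o$, and its singular part $K_o$ acts continuously on $\cC^\infty$. Each $o\in\cE_-$ has a degree $\beta_o<0$. There is $\zeta\in(-\infty,0]^\cE$, with $\zeta_o=\beta_o$ on $\cE_-$, such that
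\[
\bar\zeta_o:=\inf\{m\cdot\zeta:m\text{ allowed for }o\}>\zeta_o-\beta_o\qquad\text{for all }o\in\cE_+\ .
\]
\end{assumption}

The last condition is the subcriticality of \cite[Section~12.2]{HS23}, with $\zeta=\mathrm{reg}\wedge0$ on $\cE_+$. It forces $F_o$ to be polynomial in the variables with $\zeta_{o'}<0$. The action on $\cC^\infty$ is implicit in \cite[Section~13.3]{HS23}; for heat kernels it is parabolic regularity. We put $F_o=1$ for $o\in\cE_-$.

Let $\tau$ be a rooted tree with edges labelled by $\cE$, in which edges from $\cE_-$ end in leaves. Let $|\tau|$ be the sum of the $\beta_o$ over its edges. For a node $n$, let $m(n)\in\NN^\cE$ count the labels of the edges directly above $n$, and let $o(n)$ be the label of the edge below $n$.

A \emph{family of counterterms} $g$ assigns to finitely many such trees with $|\tau|\le0$ a multilinear differential operator $g_\tau$. It has smooth coefficients, one argument for each node, and total scaled order at most $-|\tau|$. The renormalised nonlinearity is
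\begin{equation}\label{e:Fg}
F_o^g(u)=F_o(\cdot,u)+\sum_\tau g_\tau\Big(\big(D^{m(n)}F_{o(n)}(\cdot,u)\big)_{n\in\tau}\Big)\ ,\qquad o(\mathrm{root}):=o\ .
\end{equation}
For bundle valued equations the argument at the root enters by contraction. With the symmetry factor of $\tau$ absorbed into $g_\tau$, formula \eqref{e:Fg} is that of \cite[Proposition~14.9]{HS23}.

\subsection{Reduction to scalar equations}
Every bundle over $M$ is a summand of a trivial bundle. It therefore has finitely many sections $e_a$ and dual sections $e^a$ with $\sum_ae_a\otimes e^a=\mathrm{id}$. Introduce scalar unknowns $u_{oab}$, with kernels $e^aG_oe_b$ and nonlinearities $e^bF_o$, and add $e^av_o$ for one value of $b$. Substitute $u_o=\sum_{a,b}e_au_{oab}$ and $\xi_o=\sum_ae_a(e^a\xi_o)$ in the nonlinearities.

This gives an equivalent scalar system which again satisfies Assumption~\ref{ass:sub}. The derivatives of its nonlinearities are the components of the $D^mF_o$. Inserting $\sum_ae_a\otimes e^a$ in every tensor slot of $g_\tau$ therefore turns \eqref{e:Fg} into the same formula for the scalar system. From now on everything is scalar, $N$ is a tube, and $F_o$ is extended to the ambient space by composing with $\pi$ and cutting off away from $M$.

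\subsection{Trees}
Let $X_i$ be one symbol for each ambient coordinate, time included, with degree given by the scaling. Put $\fT_o=\{\one\}$ for $o\in\cE_-$. For $o\in\cE_+$ define $\fT_o$ recursively as the set of commutative monomials
\[
X^k\prod_j\cI_{o_j}\sigma_j\ ,\qquad\sigma_j\in\fT_{o_j}\ ,
\]
for which the multi-index counting the $o_j$ is allowed for $o$. Let $\cT$ be the free commutative algebra generated by the $X_i$ and all $\cI_o\sigma$ with $\sigma\in\fT_o$. We extend $\cI_o$ linearly and write $\Xi_o=\cI_o\one$ for $o\in\cE_-$. Degrees add under products, and $|\cI_o\sigma|=|\sigma|+\beta_o$. In each degree we use the $\ell^1$ norm on monomials, which makes $\|\cdot\|_\lambda$ submultiplicative. The \emph{size} of a monomial is the total number of symbols $\cI_o$ with $o\in\cE_+$ occurring in it.

Let $\kappa>0$ be the minimum of $\bar\zeta_o+\beta_o-\zeta_o$ over $\cE_+$. By induction, if $\sigma\in\fT_o$ has size $n$ and its symbols $X_i$ have total degree $k$, then
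\[
|\sigma|\ge\bar\zeta_o+\kappa n+k\ ,\qquad|\cI_o\sigma|\ge\zeta_o+\kappa(n+1)+k\qquad(o\in\cE_+)\ .
\]
Each node carries a bounded number of noises, so $\fT_o$ has finitely many elements below any degree. We decrease the $\beta_o$, $o\in\cE_+$, slightly, so that no $|\cI_o\sigma|$ lies in $\NN$. This preserves Assumption~\ref{ass:sub} and only enlarges the set of counterterms.

Fix $\gamma>0$ so large that $\gamma_o:=\gamma+\zeta_o$ and $\bar\gamma_o:=\gamma+\bar\zeta_o$ are positive. For $o\in\cE_+$ let $\cP_o$ be the space of polynomials in $X$ of degree less than $\delta_o:=\bar\gamma_o+\beta_o$, and set
\[
V_o=\operatorname{span}\{\sigma\in\fT_o:|\sigma|<\bar\gamma_o\}\ ,\qquad W_o=\cP_o\oplus\cI_oV_o\ .
\]
If $\cI_{o'}\sigma'$, $o'\in\cE_+$, is a factor of a monomial $\sigma\in V_o$, then $|\sigma|\ge|\cI_{o'}\sigma'|-\zeta_{o'}+\bar\zeta_o$. Hence $|\cI_{o'}\sigma'|<\gamma_{o'}<\delta_{o'}$ and $\sigma'\in V_{o'}$. The recursion in the next definition therefore stays within these finite dimensional spaces.

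\subsection{Models}
\begin{definition}
An ambient model is a family of linear maps $\Pi_z:V_o\to\cD'(M)$, for $z\in M$ and $o\in\cE_+$, such that
\begin{equation}\label{e:ambient}
[\Pi_z\sigma]_{z,\lambda}\lesssim\|\sigma\|_\lambda\ ,\qquad\Pi_z\Gamma_{zz'}=\Pi_{z'}\ .
\end{equation}
Here $\Gamma_{zz'}$ is the multiplicative map which fixes the $\Xi_o$ and is given, by recursion on the size, by
\begin{equation}\label{e:Gamma}
\Gamma_{zz'}X_i=X_i+z_i-z_i'\ ,\qquad\Gamma_{zz'}(\cI_o+J_{z'})\sigma=(\cI_o+J_z)\Gamma_{zz'}\sigma\ ,
\end{equation}
where $J_z$ is formed from $K_o$. Norms and distances of ambient models refer to the bound in \eqref{e:ambient} only.
\end{definition}

By induction, $\Gamma_{zz'}$ increases neither degree nor size, and $\Gamma_{zz'}\cI_o\sigma-\cI_o\Gamma_{zz'}\sigma$ is a polynomial. In particular $\Gamma_{zz'}$ preserves $V_o$ and $W_o$. We define $\tPi_z$ on $W_o$ by
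\begin{equation}\label{e:tPi}
\tPi_zX^k=(\cdot-z)^k\ ,\qquad\tPi_z(\cI_o+J_z)\sigma=\pi^*K_o\Pi_z\sigma\ .
\end{equation}

\begin{lemma}\label{lem:ambient}
For an ambient model, $(\Pi,\Gamma)$ on $V_o$ and $(\tPi,\Gamma)$ on $W_o$ are models of every precision, and they realise $K_o$. They are bounded and Lipschitz on bounded sets of ambient models.
\end{lemma}

\begin{proof}
Equations \eqref{e:ambient}--\eqref{e:tPi} give \eqref{e:realise} and $\tPi_z\Gamma_{zz'}=\tPi_{z'}$. Lemma~\ref{lem:point} gives the bound on $\tPi$. We prove the bound on $\Gamma$ by induction on the size. It is clear for $X_i$ and $\Xi_o$, and it passes to products. For $\cI_o\sigma$, apply \eqref{e:detect} with $D=\Gamma_{zz'}\cI_o\sigma$ and $\tau=\Gamma_{zz'}\sigma$; that inequality used only the bound on $\tPi$. This gives
\[
\|\Gamma_{zz'}\cI_o\sigma\|_\lambda\lesssim\lambda^{\beta_o}\|\Gamma_{zz'}\sigma\|_\lambda+\dbl{\tPi_{z'}\cI_o\sigma}_{z,\lambda}\lesssim\lambda^{|\sigma|+\beta_o}\ .
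\]
Lipschitz continuity follows from Remark~\ref{rem:pairs}.
\end{proof}

\begin{remark}
This is the reason for the tube. A nonzero polynomial may vanish on $M$, so \eqref{e:detect} would fail if we tested on $M$ alone.
\end{remark}

\subsection{Nonlinearities}
Let $U=(U_o)_{o\in\cE}$, where $U_o(z)\in W_o$ for $o\in\cE_+$ and $U_o=\Xi_o$ for $o\in\cE_-$. Let $U^0(z)\in\RR^\cE$ collect the coefficients of $\one$. If $H$ is one of the functions $D^{m'}F_o$, we set
\begin{equation}\label{e:lift}
H(U)(z)=\sum_{k,m}\frac{\partial^kD^mH(z,U^0(z))}{k!\,m!}\,X^k\big(U(z)-U^0(z)\big)^m\ .
\end{equation}
This is a formal series in elements of $\fT_o$. It has finitely many terms below any degree, because $H$ is polynomial in the variables with $\zeta_{o'}<0$, while for the other variables $U_{o'}-U^0_{o'}$ has only positive degrees.

Choose $\eta_o\le\zeta_o$, with equality if $\zeta_o=0$ or $o\in\cE_-$. Put $\bar\eta_o=\min\{m\cdot\eta:m\text{ allowed for }o\}$, so that $\bar\eta_o\le\bar\zeta_o$.

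\begin{lemma}\label{lem:nonlin}
The map $U\mapsto Q_{<\bar\gamma_o}F_o(U)$ is strongly locally Lipschitz from the product of the spaces $\cD^{\gamma_{o'},\eta_{o'}}(W_{o'})$ to $\cD^{\bar\gamma_o,\bar\eta_o}(V_o)$.
\end{lemma}

\begin{proof}
By Remark~\ref{rem:pairs} it suffices to prove boundedness. Write $\rho=\lambda/r\le1$ and $\Gamma=\Gamma_{zz'}$. Say that a function $A$, with values in a finite dimensional subspace of $\cT$, has type $(a,b)$ if it has no degree below $a$ and
\[
\|A(z)\|_r\lesssim r^b\ ,\qquad\|A(z)-\Gamma A(z')\|_\lambda\lesssim\rho^{\gamma+a}r^b\ .
\]
Then $\|A(z)\|_\lambda+\|\Gamma A(z')\|_\lambda\lesssim\rho^ar^b$. Since $\Gamma$ is multiplicative, types add under products. Each $U_{o'}$ has type $(\zeta_{o'},\eta_{o'})$.

Let $Y(z)$ be the vector with entries $z_i+X_i$ and those $U_{o'}(z)$ for which $\zeta_{o'}=0$. Its entries have type $(0,0)$, because $\Gamma(z_i'+X_i)=z_i+X_i$. Let $y$ and $y'$ be the coefficients of $\one$ in $Y(z)$ and $Y(z')$. Let $\theta\in(0,\gamma]$ be a lower bound for the positive degrees that can occur in $Y$. Then $Y(z)-y$ and $\Gamma Y(z')-y'$ are $O(\rho^\theta)$ in $\|\cdot\|_\lambda$, and hence $|y-y'|\lesssim\rho^\theta$.

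Fix an integer $n\ge\gamma/\theta$. Given a smooth function $H$ of these variables, let $p_y$ be its Taylor polynomial at $y$ of ordinary degree less than $n$. Then
\[
p_y(Y(z))-\Gamma p_{y'}(Y(z'))=(p_y-p_{y'})(Y(z))+\big(p_{y'}(Y(z))-p_{y'}(\Gamma Y(z'))\big)\ .
\]
The second term is $O(\rho^\gamma)$ by submultiplicativity. Expand the first in powers of $Y(z)-y$. By Taylor's formula with integral remainder, the coefficient of a power of order $j<n$ is a combination of powers of $y-y'$ of order $n-j$, with coefficients smooth in $(y,y')$. So the first term is $O(\rho^{n\theta})$, and $p_y(Y)$ has type $(0,0)$.

Now $F_o$ is a finite sum of such functions $H$, each multiplied by an allowed monomial in the remaining variables. Below degree $\bar\gamma_o$, the series $F_o(U)$ therefore agrees with a function of type $(\bar\zeta_o,\bar\eta_o)$. Truncate as in (ii) and apply (i).
\end{proof}

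\section{Renormalisation and Application to SPDEs}\label{sec:ren}

\subsection{Renormalised models}
For $o\in\cE$ define a derivation $\fd_o:\cT\to\cT\otimes\cT$ by
\[
\fd_o(ab)=(a\otimes\one)\fd_ob+(b\otimes\one)\fd_oa\ ,\qquad\fd_oX_i=0\ ,\qquad
\fd_o\cI_{o'}\sigma=\begin{cases}\one\otimes\sigma&\text{if }o'=o\ ,\\0&\text{otherwise.}\end{cases}
\]
Given a labelled tree $\tau$, list its edges so that each comes after the edge below it. Start with a single tensor factor, indexed by the root. For each edge in turn, from $n$ up to $n'$ with label $o$, apply $\fd_o$ to the factor indexed by $n$ and index the new factor by $n'$. The result is a map
\[
\Delta_\tau:\cT\to\bigotimes_{n\in\tau}\cT\ ,
\]
which lowers the total degree by $|\tau|$ and does not increase the size.

Let the noises $\xi_o$ be smooth and let $g$ be a family of counterterms. We define $\Pi_z$ and a multiplicative map $\oPi_z$ on all of $\cT$ by
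\begin{equation}\label{e:rec}
\begin{gathered}
\oPi_zX_i=(\cdot-z)_i|_M\ ,\qquad\oPi_z\Xi_o=\xi_o\ ,\qquad\oPi_z\cI_o\sigma=(\tPi_z\cI_o\sigma)|_M\quad(o\in\cE_+)\ ,\\
\Pi_z=\oPi_z+\sum_\tau g_\tau\circ\oPi_z^{\otimes}\circ\Delta_\tau\ .
\end{gathered}
\end{equation}
Here $\oPi_z^\otimes$ acts on every tensor factor, and $J$, $\tPi$ and $\Gamma$ are given by the formulas above without truncation. This is a recursion on the size, since $\tPi_z\cI_o\sigma$ only involves $\Pi_z\sigma$. The choice $g=0$ gives the canonical model.

\begin{prop}\label{prop:model}
The recursion \eqref{e:rec} defines an ambient model $\Pi^{\xi,g}$. For every monomial $\sigma$, the functions $\Pi_z\sigma$ and $\oPi_z\sigma$ vanish to order $|\sigma|$ at $z$ and are bounded in $\cC^\infty$, locally uniformly in $z$.
\end{prop}

\begin{proof}
The second assertion implies the bound in \eqref{e:ambient}. We prove it together with $\Pi_z\Gamma_{zz'}=\Pi_{z'}$, by induction on the size. Suppose that both hold for sizes less than $n$.

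Let $\cI_o\sigma$, $o\in\cE_+$, have size at most $n$. By Assumption~\ref{ass:sub} and Lemma~\ref{lem:point}, $\oPi_z\cI_o\sigma$ is bounded in $\cC^\infty$, and $\dbl{\tPi_z\cI_o\sigma}_{z,\lambda}\lesssim\lambda^{|\cI_o\sigma|}$. Testing against derivatives of a mollifier and letting $\lambda\to0$ shows that $\oPi_z\cI_o\sigma$ vanishes to order $|\cI_o\sigma|$ at $z$. Equations \eqref{e:Gamma} and \eqref{e:tPi} give $\oPi_z\Gamma_{zz'}\cI_o\sigma=\oPi_{z'}\cI_o\sigma$. These properties are clear for $X_i$ and $\Xi_o$, and they pass to products. So they hold for $\oPi$ up to size $n$.

Let $\sigma$ have size $n$. Every term of $\Delta_\tau\sigma$ has total degree $|\sigma|-|\tau|$, and $g_\tau$ lowers the total order of vanishing by at most $-|\tau|$. Hence $\Pi_z\sigma$ vanishes to order $|\sigma|$ at $z$. Finally,
\[
\fd_o\Gamma_{zz'}=(\Gamma_{zz'}\otimes\Gamma_{zz'})\fd_o\ .
\]
Indeed, both sides obey the same Leibniz rule, and they agree on generators because $\fd_o$ annihilates polynomials. Thus $\Delta_\tau\Gamma_{zz'}=\Gamma_{zz'}^\otimes\Delta_\tau$, and \eqref{e:rec} gives $\Pi_z\Gamma_{zz'}\sigma=\Pi_{z'}\sigma$.
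\end{proof}

\subsection{Renormalised equation}
The next statement is local and involves no condition at $t=0$.

\begin{prop}\label{prop:equation}
Let $\Pi=\Pi^{\xi,g}$, and let $\gamma$ be large, depending only on the degrees and on the trees occurring in $g$. On an open subset of $M$, let $U_o$, $o\in\cE_+$, be locally bounded with values in $(W_o)_{<\gamma_o}$, and suppose that $U_o-Q_{<\gamma_o}\cI_oF_o(U)$ takes values in $\cP_o$. Let $u_o$ and $w_o$ be distributions such that, locally uniformly and for some value of $\ell$,
\[
[u_o-\oPi_zU_o(z)]_{z,\lambda}\lesssim\lambda^{\gamma_o}\ ,\qquad[w_o-\Pi_zQ_{<\bar\gamma_o}F_o(U)(z)]_{z,\lambda}\lesssim\lambda^{\bar\gamma_o}\ .
\]
Then $u_o$ has continuous derivatives of all scaled orders less than $\gamma_o$, and $w_o=F_o^g(u)$, where $u_o=\xi_o$ for $o\in\cE_-$.
\end{prop}

\begin{proof}
In a chart, test the first bound against $\partial^k$ of a mollifier of width $\lambda$, where $|k|<\gamma_o$. This shows that the mollifications of $\partial^ku_o$ converge locally uniformly to $z\mapsto(\partial^k\oPi_zU_o(z))(z)$. So $\partial^ku_o$ is continuous, and $u_o-\oPi_zU_o(z)$ vanishes to order $\gamma_o$ at $z$. In the same way,
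\begin{equation}\label{e:diag}
w_o(z)=\big(\Pi_zQ_{<\bar\gamma_o}F_o(U)(z)\big)(z)\ .
\end{equation}

Fix $z$ and evaluate all series at $z$. Write $a\equiv b$ if $a-b$ only has terms of total degree at least $\gamma-C$, with $C$ independent of $\gamma$. The series \eqref{e:lift} have degrees bounded below independently of $\gamma$. Hence $\equiv$ is preserved by tensoring with them and by applying $\fd_o$. By hypothesis, $\fd_oU_{o'}=0$ for $o'\ne o$ and $\fd_oU_o\equiv\one\otimes F_o(U)$; this includes the noises. The Leibniz rule applied to \eqref{e:lift} gives the chain rule
\begin{equation}\label{e:chain}
\fd_oH(U)\equiv(D_oH)(U)\otimes F_o(U)\ .
\end{equation}
Using it once for each edge of $\tau$, we find
\begin{equation}\label{e:Delta}
\Delta_\tau Q_{<\bar\gamma_o}F_o(U)\equiv\bigotimes_{n\in\tau}\big(D^{m(n)}F_{o(n)}\big)(U)\ .
\end{equation}

Insert \eqref{e:rec} in \eqref{e:diag}. By Proposition~\ref{prop:model}, a tensor of total degree greater than $-|\tau|$ contributes nothing to the value of $g_\tau\circ\oPi_z^\otimes$ at $z$. For large $\gamma$ we may therefore use \eqref{e:Delta} as an equality. Since $\oPi_z$ is multiplicative, applying it term by term to $H(U)$ produces the Taylor series at $z$ of $H(\cdot,\oPi_zU(z))$. Below order $\min_{o'}\gamma_{o'}$, this series agrees with that of $H(\cdot,u)$. For large $\gamma$ this exceeds the order of every $g_\tau$, and \eqref{e:diag} becomes \eqref{e:Fg}.
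\end{proof}

We can now assemble the solution theory. We call $v$ \emph{admissible} if each $v_o$ is smooth for $t>0$ and $|\partial^kv_o|\lesssim r^{\eta_o-|k|}$, and we measure it by finitely many of these constants. These are the usual bounds for the linear evolution of a H\"older initial condition.

\begin{theorem}\label{thm:main}
Let the system \eqref{e:system} satisfy Assumption~\ref{ass:sub}.
\begin{enumerate}
\item Every smooth noise $\xi$ and every family of counterterms $g$ determine an ambient model $\Pi^{\xi,g}$.
\item Suppose that $\bar\eta_o>-\s_0$ and $\eta_o<\bar\eta_o+\beta_o$ for $o\in\cE_+$. For every ambient model $\Pi$ and every admissible $v$ there is $T>0$ such that the system
\[
U_o=\cG_oQ_{<\bar\gamma_o}F_o(U)+j^{\gamma_o}\pi^*v_o
\]
has a unique solution with $U_o\in\cD^{\gamma_o,\eta_o}(W_o)$. Set
\[
w_o=\cR Q_{<\bar\gamma_o}F_o(U)\ ,\qquad u_o=G_ow_o+v_o\ .
\]
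On bounded sets of data $(v,\Pi)$, the time $T$ is uniform, $U$ is Lipschitz, and $u$ is continuous with values in distributions.
\item If moreover $\Pi=\Pi^{\xi,g}$ and $\gamma$ is large, then $w_o=F_o^g(u)$ on $\{0<t<T\}$. In the case of \eqref{e:spde}, the solution therefore satisfies
\[
\partial_tu+\mathcal{L}u=F^g(u,\nabla u,\ldots,\nabla^nu,\xi)
\]
in the classical sense. For $g=0$ this is the original equation.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Proposition~\ref{prop:model}.

For (2), put $P(z)=j_z^{\gamma_o}\pi^*v_o$. Lemma~\ref{lem:jet}(b) with $\mu=r/2$ gives
\begin{equation}\label{e:v}
\|P(z)\|_r\lesssim r^{\eta_o}\ ,\qquad\dbl{\pi^*v_o-R_zP(z)}_{z,\lambda}\lesssim(\lambda/r)^{\gamma_o}r^{\eta_o}\quad(\lambda\le r/2)\ .
\end{equation}
Since $R_z(P(z)-\Gamma_{zz'}P(z'))=R_zP(z)-R_{z'}P(z')$, Lemma~\ref{lem:jet}(a) yields the two-point bound for $\lambda\le cr$. For larger $\lambda$ it follows from the first bound in \eqref{e:v}. So $P\in\cD^{\gamma_o,\eta_o}$. Conditions \eqref{e:exponents} hold because $\gamma_o<\bar\gamma_o+\beta_o=\delta_o$ and $\bar\eta_o\le\bar\zeta_o$. By Lemmas~\ref{lem:ambient} and~\ref{lem:nonlin}, Theorem~\ref{thm:fixed} applies. The continuity of $u$ follows from \eqref{e:bdry} at a scale of order one and Remark~\ref{rem:pairs}.

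For (3) we check the hypotheses of Proposition~\ref{prop:equation} on $\{0<t<T\}$. The form of $U_o$ is given by \eqref{e:fplus}. The bound on $w_o$ is Theorem~\ref{thm:rec}. The bound on $u_o$ follows from Theorem~\ref{thm:schauder}, fact (ii) and \eqref{e:v}, by restriction to $M$. Hence $w_o=F_o^g(u)$. In the case of \eqref{e:spde} the $w_j$ coincide, so $u_j=\nabla^ju_0$, and it remains to apply $\partial_t+\mathcal{L}$ to $u_0=Gw_0+v_0$.
\end{proof}

\begin{remark}
By the uniqueness in Theorem~\ref{thm:rec}, $w_o$ is the only extension of $F_o^g(u)$ which vanishes for $t<0$ and obeys the first bound in \eqref{e:w}. So $u$ solves \eqref{e:system} with $F_o^g$ in place of $F_o$ and with the same data $v$.
\end{remark}

\begin{remark}
The condition $\bar\eta_o>-\s_0$ may fail because of terms which do not involve the unknown, such as an additive space-time white noise. Theorem~\ref{thm:schauder} needs no lower bound on $\nu$. Once a distribution $w$ is supplied for such a term, its integral can therefore be moved into the datum $v$ of Theorem~\ref{thm:fixed}, as in \cite[Section~9.3]{HS23}. Proposition~\ref{prop:equation} applies unchanged to the resulting solution.
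\end{remark}

\begin{remark}
Apart from the two local bounds, the proof of Proposition~\ref{prop:equation} takes place at one point and never mentions $\Gamma$. It uses only the second line of \eqref{e:rec}, the multiplicativity and vanishing properties of $\oPi_z$, and the fact that $\fd_o$ annihilates polynomials. It can thus be run with jets in place of polynomials, for the models of \cite[Section~13]{HS23}. We do not rely on this.
\end{remark}

\end{document}
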